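\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\msc}{\mathrm{sc}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ot}{\otimes}
\newcommand{\case}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title{Strongly real classes of finite reductive groups}
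\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every real element of $F_4(q)$ or $E_8(q)$ is a product of two involutions, for all prime powers $q$. For $F_4(q)$ this confirms an expectation of Trefethen and Vinroot. Both statements are cases of a theorem on all finite reductive groups with simply connected derived subgroup, in every characteristic: if an element is inverted by some element in the coset of a Chevalley involution, then it is inverted by an involution in that coset.
\\
\\
\noindent 2020 {\it Mathematics Subject Classification: } 20G40, 20E45, 20G41, 20C33
\end{abstract}

\section{Introduction}

A finite group has as many real conjugacy classes as real-valued irreducible characters, and each of these two sets divides further. A real-valued character has Frobenius--Schur indicator $1$ or $-1$. A real class may or may not be \emph{strongly real}, that is, consist of products of two involutions. In general neither division determines the other. Trefethen and Vinroot \cite{TV} showed that the indicator $-1$ does not occur for $F_4(q)$, $E_7(q)_{\ad}$ or $E_8(q)$. For classes, they completed the proof that real implies strongly real in $G_2(q)$, reported the same for $F_4(2)$, and expected it for every $F_4(q)$. We prove this, and the corresponding statement for $E_8(q)$, as cases of a theorem which holds in all types. Let $\bG$ be a connected reductive group with simply connected derived subgroup and Frobenius map $F$, and let $\theta$ be a Chevalley involution commuting with $F$. We show that if $g\in\bG^F$ is inverted by an element of the coset $\bG^F\theta$, then it is inverted by an involution in this coset. There is no restriction on $q$ or on the characteristic.

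For classical groups, statements of this kind go back to Wonenburger \cite{Wo}, and in characteristic $2$ to Gow \cite{Go} and Ellers and Nolte \cite{EN}; see also \cite{FZ,Ra,RV}. The simple groups in which every element is real were found by Tiep and Zalesski \cite{TZ}, and these are all strongly real by work completed in \cite{VG}. Singh and Thakur \cite{ST} treated $G_2$ in characteristic other than $2$ and $3$, as well as strongly regular elements in groups whose Weyl group contains $-1$, and Bose \cite{Bo} treated the semisimple elements of $F_4(q)$. The effect of a Chevalley involution on the classes of a real reductive group is studied in \cite{Ad,HS}. For arbitrary elements of $F_4(q)$, $E_7(q)$ and $E_8(q)$ we know of no earlier result beyond the case $F_4(2)$.

The problem reduces to distinguished unipotent elements of adjoint simple groups, and Section \ref{Prelim} collects what we need about these. We treat the classical types in Section \ref{Classical}. Section \ref{Odd} deals with type $E_6$, and with the other exceptional types in odd characteristic, where an element of $2$-power order can be extracted from an inverting element.

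Characteristic $2$ is the main difficulty. The involutions we seek are then unipotent, and a coset of a connected unipotent group need not contain one. In Section \ref{Tools} we develop a way to tell apart the rational classes in a distinguished class, using only the first three layers of the unipotent radical of a parabolic subgroup. We apply it in Section \ref{Even} to write every real distinguished element of $F_4(q)$, $E_7(q)$ and $E_8(q)$ as a product of two involutions. These calculations are done by hand, and take the published classification of unipotent classes as input.

The main result is Theorem \ref{Main} in Section \ref{MainSec}. Its consequences for exceptional and spin groups are Corollaries \ref{Inner} and \ref{Count}. For instance, exactly four classes of $F_4(q)$ fail to be products of two involutions. Section \ref{Remarks} describes the cases which the theorem leaves open, and the Appendix contains two tables.

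\section{Preliminaries}\label{Prelim}

\subsection{Chevalley extensions}

Throughout, $k=\overline{\F}_p$, and $\bG$ is a connected reductive group over $k$ with a Frobenius map $F$ for an $\F_q$-structure. We write $\bG_{\ad}$ for the adjoint group and $\bG_{\msc}$ for the simply connected cover of the derived subgroup. An \emph{involution} is any element whose square is $1$.

A \emph{Chevalley extension} of $\bG$ is an algebraic group $\bG\cup\bD$ with identity component $\bG$ of index $2$, such that some involution $\theta\in\bD$ acts by inversion on a maximal torus $\bT$. The elements of $\bT\theta$ are involutions and are conjugate under $\bT$. Hence the elements of $\bD$ which invert a maximal torus form one $\bG$-class of involutions, the \emph{Chevalley involutions}. We fix such an extension, and assume that $F$ extends to a Frobenius map on it. The basic example is $\bG\rtimes\langle\theta\rangle$, with $\theta$ commuting with $F$. If $\bG$ is adjoint, we view $\bD$ as a set of automorphisms of $\bG$. If in addition the Weyl group contains $-1$, this identifies $\bD$ with $\bG$.

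For $x\in\bG$, let $C(x)$ be the centralizer in $\bG$, and put
$$I(x)=\{h\in\bD\mid hxh^{-1}=x^{-1}\},\qquad A(x)=C(x)/C(x)^\circ,\qquad A^*(x)=(C(x)\cup I(x))/C(x)^\circ .$$
We call $x\in\bG^F$ \emph{$\bD$-real} if $I(x)^F\neq\emptyset$, and \emph{strongly $\bD$-real} if $I(x)^F$ contains an involution. We use the Lang--Steinberg theorem freely. Thus $x$ is $\bD$-real exactly when $F$ fixes an element of $A^*(x)\setminus A(x)$. The $\bG^F$-classes in the $\bG$-class of $x$ are represented by the \emph{twists} of $x$ by elements $c\in C(x)$, and to study such a twist is to study $x$ with $F$ replaced by $\mathrm{Int}(c)\circ F$.

If $\bM$ is an $F$-stable connected reductive subgroup of maximal rank, let $\bD_{\bM}=\bM\theta'$, where $\theta'\in\bD$ inverts a maximal torus of $\bM$. This coset is independent of $\theta'$, and so it is $F$-stable. It gives a Chevalley extension of $\bM$, and its elements invert $Z(\bM)$.

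Suppose $\bG$ is adjoint. The lifts of $\sigma\in\bD$ to $\bG_{\msc}\rtimes\langle\theta\rangle$ all have the same square, because they invert $Z(\bG_{\msc})$. We call $\sigma$ \emph{admissible} if this square is $1$. Chevalley involutions are admissible. If $Z(\bG_{\msc})$ has odd order then every involution in $\bD$ is admissible, since the square of a lift is a central element which that lift both fixes and inverts.

\begin{lemma}\label{Adm}
For any $\bG$, an element of $\bD$ which induces an admissible automorphism of $\bG_{\ad}$ is an involution. If $\bG$ is adjoint and $\bL$ is a Levi subgroup, an element of $\bD_{\bL}$ which induces an admissible automorphism of $\bL_{\ad}$ is admissible.
\end{lemma}
\begin{proof}
Write the element as $zg\theta$, with $z\in Z(\bG)$ and $g$ in the image of $\bG_{\msc}$. Its square is $(g\theta)^2=1$. For the second claim, apply the first to the preimage of $\bL$ in $\bG_{\msc}$.
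\end{proof}

\subsection{Regular elements}

\begin{lemma}\label{Reg}
Let $v$ be a regular unipotent element of an adjoint group. Then $I(v)$ is non-empty and consists of admissible involutions. In particular, each element of $I(v)$ inverts every element of $C(v)$.
\end{lemma}
\begin{proof}
It suffices to show that if $\bG$ is semisimple and simply connected, of rank $r$, then $I(x)$ is a non-empty set of involutions for every regular $x$. By \cite{St}, the Steinberg map $\bG_{\mathrm{reg}}\to\mathbb{A}^r$ is smooth and its fibres are conjugacy classes. So $Y=\bG_{\mathrm{reg}}\times_{\mathbb{A}^r}\bG_{\mathrm{reg}}$ is smooth. The map $\bG\times\bG_{\mathrm{reg}}\to Y$, $(g,x)\mapsto(x,gxg^{-1})$, is surjective with fibres of dimension $r$, and hence is flat. Pull it back along $x\mapsto(\theta(x),x^{-1})$. We find that $\{(x,h)\mid x\in\bG_{\mathrm{reg}},\ h\in I(x)\}$ maps onto $\bG_{\mathrm{reg}}$ by an open map. Therefore the pairs with $x$ regular semisimple are dense in it. For such $x\in\bT$ we have $I(x)=\bT\theta$, so the identity $h^2=1$ holds everywhere.
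\end{proof}

\subsection{Distinguished unipotent elements}\label{Dist}

A unipotent element $u$ of an adjoint group is \emph{distinguished} if $C(u)^\circ$ is unipotent. In this subsection $\bG$ is simple and adjoint of type $F_4$ or $E_n$. We number the simple roots as Bourbaki does, write a root as the string of its coefficients, and let $e_\al$ and $x_\al(t)$ denote root vectors and root elements.

A distinguished parabolic subgroup $\bP=\bL\bU$ is given by assigning degree $0$ or $1$ to the simple roots as in Table \ref{Classes}. Let $\bU^{(i)}$ be generated by the root subgroups of degree at least $i$, and identify $\g_i=\bU^{(i)}/\bU^{(i+1)}$ with the span of the root vectors of degree $i$. The image of $u\in\bU$ in $\g_1$ is its \emph{leading term}. By Richardson's theorem $\bP$ has a dense orbit on $\bU$, so $\bL$ has a dense orbit on $\g_1$. We call the elements of the latter orbit \emph{generic}. As $\dim\bL=\dim\g_1$, an element $e$ is generic if and only if its stabilizer $S(e)$ in $\bL$ is finite. Put $A_{\bU}(u)=C_{\bU}(u)/C_{\bU}(u)^\circ$, which is a $p$-group.

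\begin{lemma}\label{Rich}
Let $u\in\bU$ have generic leading term $e$.
\begin{enumerate}
\item[(i)] The coset $u\bU^{(2)}$ is a single $\bU$-class.
\item[(ii)] The sets $C(u)$ and $I(u)$ normalize $\bP$. Every $F$-fixed conjugate of $u$ is $\bG^F$-conjugate to an element of $\bU^F$ with generic leading term.
\item[(iii)] There is an exact sequence $1\to A_{\bU}(u)\to A(u)\to S(e)\to1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The dense $\bP$-orbit meets $u\bU^{(2)}$ in a dense subset, which is a finite union of $\bU$-orbits since $S(e)$ is finite. Orbits of unipotent groups on affine varieties are closed, and (i) follows. The inclusion $C(u)\subset\bP$ is a property of Lusztig's unipotent pieces, proved in all characteristics in \cite[Theorem 5.2]{CP}. It shows that $\bP$ is the only conjugate of $\bP$ whose unipotent radical contains $u$, and this gives (ii). Part (iii) follows from (i) and (ii).
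\end{proof}

Thus the $\bL^F$-orbits of generic elements of $\g_1^F$ correspond to the $F$-classes of $S(e)$, and the $\bU^F$-classes with leading term $e$ correspond to the $F$-classes of $A_{\bU}(u)$.

\begin{lemma}\label{Free}
Let $e\in\g_1^F$ be generic, and let $l\in\bD^F$ be an involution which normalizes $\bP$, with $e\in(1-l)\g_1$. Then $l$ inverts an element $u\in\bU^F$ with leading term $e$. If $A_{\bU}(u)=1$, every element of $\bU^F$ with leading term $e$ is strongly $\bD$-real.
\end{lemma}
\begin{proof}
Take $u=yly^{-1}l$, where $y\in\bU^F$ has leading term $y_1$ and $(1-l)y_1=e$.
\end{proof}

The hypothesis on $e$ holds when $le=-e$, provided that $p$ is odd or $\g_1$ is a free $k\langle l\rangle$-module.

We use the following facts from the classification of unipotent classes \cite{Sh,Mi,Sp}; see also \cite[Tables 22.1.1--22.1.5]{LS}.
\begin{enumerate}
\item[(U1)] The distinguished classes are those of the elements in Lemma \ref{Rich}, together with $(C_3(a_1))_2$, $(\tilde A_2A_1)_2$, $(D_7(a_1))_2$, $(D_5A_2)_2$ for $p=2$ and $(A_7)_3$ for $p=3$. For these five, $A(u)=1$. Distinct distinguished classes have distinct dimensions, so $I(u)\neq\emptyset$ always. For $p=2$ the groups $A(u)$ are as in Table \ref{Classes}.
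\item[(U2)] If $p$ is odd and $u$ is distinguished, $A(u)$ is one of $1$, $\Z_2$, $\Z_3$, $\Z_5$, $\Z_6$, $S_3$, $S_4$, $S_5$. It is $1$, $\Z_2$ or $S_3$ for the non-regular distinguished classes of $E_7$. It is $1$ for $E_6(a_1)$ and $\Z_2$ for $E_6(a_3)$.
\item[(U3)] For regular $u$, and for the classes $E_6$, $E_6+A_1$, $E_7$ in larger groups, $A(u)$ is generated by the image of $u$.
\item[(U4)] In type $E_6$ with $p\neq3$, $A(u)$ is a $2$-group unless $u$ has type $D_4(a_1)$. In type $E_7$ with $p$ odd, the component group of the centralizer of $u$ in $\bG_{\msc}$ is the direct product of $A(u)$ and the image of $Z(\bG_{\msc})$, and it has no element of order $4$.
\end{enumerate}

Suppose $\bG$ has type $E_n$, $\al_4$ has degree $1$, and $\al_2,\al_3,\al_5$ have degree $0$. Let $W$, $M$, $N$ be the natural modules for the simple factors of $\bL$ which contain $\al_2$, $\al_3$, $\al_5$. Then $\g_1$ has a summand $W\ot M\ot N$, whose elements are pencils of matrices. If $\al_1$ has degree $1$ it contributes a summand $M^*$. The first node of degree $1$ after $\al_5$ contributes $N^*\ot N'$, where $N'$ is the natural module for the next factor (or $N'=k$), and so on. The general linear groups of these spaces act on $\g_1$ through $\bL$. We take bases $w_a$, $m_i$, $n_j$, with dual bases $\mu_i$ of $M^*$ and $\nu_j$ of $N^*$, and write $[aij]=w_a\ot m_i\ot n_j$.

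\section{Classical groups and related results}\label{Classical}

The involutions in this section are the familiar ones of \cite{Wo,Go,EN,Ra}. We recall them because we need to know their type.

\begin{proposition}\label{Cl}
Let $\bG$ be simple and adjoint of classical type, and let $u\in\bG^F$ be distinguished. Then $I(u)^F$ contains an admissible involution.
\end{proposition}
\begin{proof}
In type $A$, $u$ is regular and $A(u)=1$, so Lemma \ref{Reg} applies. Every element of ${}^3D_4(q)$ is strongly real by \cite[Theorem 1]{VG}. The involution is admissible, because the square of a lift lies in $Z(\bG_{\msc})^F=1$. In the other cases let $V$ be the natural module, with its $\F_q$-structure.

Let $p$ be odd, and let $X$ be the Cayley transform of $u$. Then $V$ is an orthogonal sum of cyclic subspaces $V_1,\dots,V_m$, defined over $\F_q$, of distinct dimensions. These dimensions are even if $V$ is symplectic and odd if $V$ is orthogonal. If $v_j$ is a rational generator of $V_j$, the involution $t_j:X^iv_j\mapsto(-1)^iX^iv_j$ inverts $u$ on $V_j$. In the symplectic case $\bigoplus t_j$ is a similitude with multiplier $-1$, so it induces a Chevalley involution. In the orthogonal case each $t_j$ is an isometry of trace $1$. Then
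\begin{equation}\label{Signs}
\sigma_\ep=\bigoplus_j\ep_jt_j,\qquad \ep_j=\pm1,\quad \sum_j\ep_j\in\{0,1\},
\end{equation}
is an isometry of trace $0$ or $1$, so it induces a Chevalley involution.

Let $p=2$. Type $B_n$ reduces to type $C_n$ by the bijective isogeny, so $\dim V=2n$. Let $2m$ be the size of the largest Jordan block. As $u$ is distinguished, the quadratic form $v\mapsto(v,(u-1)^{2m-1}v)$ is not zero (see \cite{LS}), so it is non-zero on some rational $v$. The cyclic subspace generated by $v$ is non-degenerate, and $u$ is distinguished on its orthogonal complement. On this subspace, $u^iv\mapsto u^{1-i}v$ is an isometric involution which inverts $u$. It is linear over the $m$-dimensional algebra generated by $u+u^{-1}$, and it interchanges the free generators $v$ and $uv$. By induction we obtain a rational isometric involution $\sigma$ of $V$ which inverts $u$, with $\sigma-1$ of rank $n$. In type $D_n$ its Dickson invariant is $n$ modulo $2$, so it lies in $\bD$. It is admissible, since $Z(\bG_{\msc})$ is trivial.
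\end{proof}

In $G_2(q)$ every real element is strongly real by \cite{ST} and \cite[Proposition 3.1]{TV}. Its distinguished classes also have distinct dimensions, so $I(u)\neq\emptyset$ for them.

\section{Type $E_6$, and odd characteristic}\label{Odd}

Let $t\in\bL^F$ be the element which acts as $(-1)^i$ on the root spaces of degree $i$. It is central in $\bL$, and it is trivial if $p=2$.

\begin{proposition}\label{E6}
Let $\bG$ be adjoint of type $E_6$, split or not, with $p$ arbitrary. If $u\in\bG^F$ is distinguished and not regular, then $I(u)^F$ contains an admissible involution.
\end{proposition}
\begin{proof}
All involutions in $\bD$ are admissible. We have $\bD=\bG\gamma$, where $\gamma$ is the graph automorphism, and $\gamma$ normalizes $\bL$ and $\bP$. We may assume that $u\in\bU^F$ has generic leading term $e$, and we apply Lemma \ref{Free}.

For $E_6(a_1)$ we have $A(u)=1$. So there is a unique $l\in\bL\gamma$ with $le=-e$, and it is an $F$-fixed involution. Here $\g_1=ke_{\al_1}\oplus ke_{\al_6}\oplus V_2\oplus V_3\oplus V_5$, where $V_i\ni e_{\al_i}$ is a natural module for the factor $\mathrm{SL}_2$ of $\bL$. The components of $e$ in $V_2,V_3,V_5$ give three distinct points of the projective line. As $l$ interchanges $V_3$ and $V_5$, it interchanges two of these points, so it acts non-trivially on $V_2$. It also interchanges $ke_{\al_1}$ and $ke_{\al_6}$. Hence $\g_1$ is free if $p=2$.

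For $E_6(a_3)$ we have $\g_1=M^*\oplus(W\ot M\ot N)\oplus N^*$. The element $e_0=\sum_{i=1}^2(\mu_i+[iii]+\nu_i)$ is generic. It is fixed by $\gamma$, which interchanges $M$ and $N$, and by the involution $a\in\bL$ which interchanges the indices $1$ and $2$. So $S(e_0)=\langle a\rangle$ and $A_{\bU}(u)=1$. The involution $l_0=t\gamma a$ satisfies $e_0\in(1-l_0)\g_1$. It is the only element of $\bL\gamma$ which negates $e_0$ and interchanges the two roots of the determinant of the pencil. The corresponding element for $e$ is therefore $F$-fixed.
\end{proof}

\begin{proposition}\label{OddProp}
Let $p$ be odd, let $\bG$ be adjoint of type $F_4$, $E_7$ or $E_8$, and let $u\in\bG^F$ be distinguished. If $I(u)^F\neq\emptyset$, then it contains an admissible involution. In type $E_7$, $I(u)^F\neq\emptyset$ whenever $u$ is not regular.
\end{proposition}
\begin{proof}
If $A(u)=1$, an odd power of any element of $I(u)^F$ is an involution. So we may assume that $u\in\bU^F$ has generic leading term $e$. If $A_{\bU}(u)=1$, apply Lemma \ref{Free} with $l=t$. Otherwise $A(u)$ has a non-trivial normal $p$-subgroup, so by (U2) its order is not divisible by $4$. Any $h\in I(u)^F$ has an odd power which is a $2$-element. The image of this power in $\bL$ is $ta$, with $a\in S(e)$ and $a^2=1$. Its square is then a $2$-element of $\bU$, and so is trivial. For a non-regular class of $E_7$, the case $A_{\bU}(u)\neq1$ could arise only with $A(u)=S_3$. Then $A^*(u)=S_3\times\Z_2$, and $F$ fixes the central involution, so $I(u)^F\neq\emptyset$.

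It remains to check admissibility in type $E_7$. Let $z$ generate $Z(\bG_{\msc})$. The Chevalley involution of $\bG_{\msc}$ is conjugation by an element with square $z$, so we must show that an involution $\sigma\in I(u)$ lifts to an element with square $z$. Now $\sigma$ is $\bU$-conjugate to $ta$ with $a\in S(e)$ and $a^2=1$. The lifts of $t$ have square $z$, because the degrees of $\al_2,\al_5,\al_7$ have odd sum in every row for $E_7$ in Table \ref{Classes}. The lifts of $a$ have square $1$ by (U4) and Lemma \ref{Rich}(iii).
\end{proof}

\section{Rational classes in characteristic $2$}\label{Tools}

In this section and the next, $p=2$ and $\bG$ has type $F_4$, $E_7$ or $E_8$. Thus $\bD=\bG$, every involution is admissible, and $\bD$-real means real.

Call a set of roots \emph{commuting} if its root subgroups commute in pairs. In type $E_n$ this means that no two of the roots make an obtuse angle. A \emph{decomposition} of $e\in\g_1^F$ is an expression $e=e'+e''$ over $\F_q$ in which each summand is supported on a commuting set. The two sets may refer to different split maximal tori of $\bL$. If $e'=\sum c_\al e_\al$, then $\sigma=\prod x_\al(c_\al)$ is an involution, and $e''$ gives an involution $\sigma'$ in the same way. So $\sigma\sigma'\in\bU^F$ is strongly real and has leading term $e$. If $A_{\bU}(\sigma\sigma')=1$, this accounts for all elements of $\bU^F$ with leading term $e$. The next lemma handles the other cases.

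Let $u\in\bU^F$ have generic leading term $e$. By Lemma \ref{Rich}(i), the map $[e,\cdot]:\g_1\to\g_2$ is onto. So its kernel $K$, which contains $e$, has dimension $\dim\g_1-\dim\g_2$.

\begin{lemma}\label{AS}
Let $\ph:\g_3\to V$ be a surjective linear map defined over $\F_q$, with $\ph([e,\g_2])=0$. Let $K_0\subset K$ be an $F$-stable subspace of codimension $\dim V$ which consists of leading terms of elements of $C(u)^\circ$, and suppose $e\notin K_0$.
\begin{enumerate}
\item[(i)] There is an isogeny $\Lambda:K/K_0\to V$ over $\F_q$ such that taking leading terms maps $A_{\bU}(u)$ onto $\Gamma=\ker\Lambda$. The image of $u$ is not zero. Moreover $\ker\ph=[e,\g_2]$.
\item[(ii)] Suppose that $|A_{\bU}(u)|=|\Gamma|$, as is the case if $|A_{\bU}(u)|\leq2$. Then the group $H=V^F/\Lambda((K/K_0)^F)$ acts simply transitively on the set of $\bU^F$-classes with leading term $e$, where $\ph(x)$ acts by multiplication by $x\in(\bU^{(3)})^F$. These classes remain distinct modulo $\bU^{(4)}$.
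\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y$ be the preimage of $K$ in $\bU$. It consists of the $y$ with $[y,u]\in\bU^{(3)}$. As $\bU^{(3)}$ is central modulo $\bU^{(4)}$, the map $y\mapsto\ph([y,u])$ is a homomorphism $Y\to V$. It vanishes on $\bU^{(2)}$ and on $C(u)$, and it is onto by Lemma \ref{Rich}(i). So it induces an isogeny $\Lambda:K/K_0\to V$, whose kernel contains $e$. The same argument with $\g_3/[e,\g_2]$ in place of $V$ shows that this quotient has dimension at most $\dim V$.

The preimage $Y_1$ of $\Gamma$ in $Y$ acts transitively on the irreducible variety $\{xu\mid x\in\bU^{(3)},\ \ph(x)=0\}$. Hence so does $Y_1^\circ$, and $C_{\bU}(u)$ meets every component of $Y_1$. This proves (i).

If $xu$ and $x'u$ are conjugate under $\bU^F$, even just modulo $\bU^{(4)}$, then $\ph(x)-\ph(x')\in\Lambda((K/K_0)^F)$. So the elements $xu$ represent at least $|H|$ classes. By Lang's theorem $H\cong\Gamma/(F-1)\Gamma$. Under the hypothesis of (ii), $|H|$ is therefore the number of all $\bU^F$-classes with leading term $e$, and (ii) follows.
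\end{proof}

In type $E_n$, if $z\in K$ is $\bL$-conjugate to a root vector, then $kz$ consists of leading terms of $C(u)^\circ$. Indeed, if $z=e_\beta$, then no root in the support of $e$ is obtuse to $\beta$. So the root subgroup of $\beta$ centralizes some element with leading term $e$, and this element is $\bU$-conjugate to $u$.

We will usually apply Lemma \ref{AS} in the following form.

\begin{lemma}\label{Direction}
In Lemma \ref{AS}, suppose that $V=k$, that $|A_{\bU}(u)|\leq2$, and that $e=e'+e''$ is a decomposition. Suppose some root $\beta$ of degree $3$, with $\ph(e_\beta)\neq0$, can be added to one of the two commuting sets. Then $|A_{\bU}(u)|=2$, and every element of $\bU^F$ with leading term $e$ is strongly real.
\end{lemma}
\begin{proof}
For $\eta\in\F_q$, either $x_\beta(\eta)\sigma$ or $\sigma'x_\beta(\eta)$ is an involution. The resulting products of two involutions meet every class, by Lemma \ref{AS}(ii).
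\end{proof}

The last lemma adapts Ng\^o's homomorphism from the regular centralizer \cite{Ng}.

\begin{lemma}\label{Ngo}
Let $\bG$ have type $E_8$, and let $u\in\bG^F$ be unipotent. There is an $F$-stable closed connected subgroup $\bZ\subset C(u)$ which contains $u^4$, and whose elements are all inverted by each $h\in I(u)$.
\end{lemma}
\begin{proof}
Fix a regular unipotent $v\in\bG^F$. The group $C(v)$ is abelian by Lemma \ref{Reg}. For $j\in C(v)$ and $x=gvg^{-1}$, we may thus put $j(x)=gjg^{-1}$. The map from $\bG/C(v)$ to the regular class is purely inseparable, so $(j,x)\mapsto F^m(j(x))$ is a morphism for large $m$. The unipotent variety is normal, and the complement of the regular class in it has codimension $2$ \cite{St}. So this morphism extends, and defines $j(x)$ for all unipotent $x$.

The following statements hold for regular $x$, and hence for all $x$ by density. The map $j\mapsto j(x)$ is a homomorphism into $C(x)$, compatible with $F$, and $v(x)=x$. For $h\in\bG$ we have $j(hx^{-1}h^{-1})=hj(x)^{-1}h^{-1}$; this follows from Lemma \ref{Reg} in the regular case. Now take $\bZ=\{j(u)\mid j\in C(v)^\circ\}$, and note that $v^4\in C(v)^\circ$.
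\end{proof}

\section{The groups $F_4(q)$, $E_7(q)$ and $E_8(q)$ for even $q$}\label{Even}

\begin{proposition}\label{EvenProp}
Let $p=2$, and let $\bG$ have type $F_4$, $E_7$ or $E_8$. Every real distinguished unipotent element of $\bG^F$ is strongly real. Every distinguished element which is neither regular nor of type $E_8(a_1)$ is real.
\end{proposition}

The proof takes up this section. Regular elements are covered by Lemma \ref{Reg}. We note that the regular class contains a strongly real element of $\bG^F$, obtained from the bipartition of the Dynkin diagram. The root strings used below are collected in Table \ref{Roots}. There $e'$ and $e''$ are the sums of the root vectors in the two commuting sets, and $\ph$ is the sum of the coordinates at the listed roots. The condition $\ph([e,\g_2])=0$ says that each root of degree $2$ arises an even number of times as a root of $\ph$ minus a root of $e$. (In type $F_4$ the only such difference is $0122-0001$, for which the structure constant is $\pm2$.)

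\subsection{Classes with a cyclic group of $\bU$-components}

\case{The classes $F_4(a_1)$, $E_7(a_1)$ and $E_8(a_2)$.} The element $e$ of Table \ref{Roots} is generic. For $F_4(a_1)$ it consists of $e_{\al_1}$, a non-singular symmetric matrix, and a non-isotropic vector. For $E_7(a_1)$ its components at $\al_2,\al_3,\al_5$ give three distinct points of the projective line for $\al_4$. For $E_8(a_2)$ its component at $\al_5$ is an invertible $2\times2$ matrix, and by means of it the components at $\al_2,\al_3,\al_7$ give three distinct points. In each case $K=ke$ and $|A(u)|=2$. Apply Lemma \ref{Direction} with $K_0=0$ and the listed root $\beta$, which may be added to the set for $e''$. It also shows that $S(e)=1$, so there is only one $\bL^F$-orbit to consider.

\case{The class $E_8(a_1)$.} Let $u=\sigma\sigma'$ come from Table \ref{Roots}. Its leading term is generic, as for $E_7(a_1)$. By Lemma \ref{AS}(i) with $K_0=0$, the image of $u$ is non-trivial in a quotient of $A_{\bU}(u)$ of exponent $2$. Hence $A_{\bU}(u)\neq1$, and the form $\ph$ shows a little more. Projection to the Levi subgroup of type $E_7$ maps $A(u)$ to the group $\Z_2$ of the class $E_7(a_1)$, and by the previous case it maps $u$ to a generator. So $u$ generates $A(u)=\Z_4$.

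The Frobenius map $\mathrm{Int}(u^i)\circ F$ sends $u^j\sigma$ to $u^{j+2i}\sigma$, so the twist by $u^i$ is real only for even $i$. For $i=2$, this map sends $z\sigma$ to $u^4F(z)\sigma$ for $z$ in the group $\bZ$ of Lemma \ref{Ngo}. It therefore fixes a point of $\bZ\sigma$, and that point is an involution which inverts $u$.

\case{The class $E_8(a_3)$.} Choose bases so that $\mu_2=e_{\al_1}$, $\nu_2=e_{\al_6}$ and $[111]=e_{\al_4}$, where raising the three indices adds $\al_2$, $\al_3$, $\al_5$. For $c\in\F_q$ let
$$e=\mu_2+\nu_2+[111]+[121]+[112]+[222]+c[211]+e_{\al_7}+e_{\al_8}.$$
The pencil has determinant $w_1^2+w_1w_2+cw_2^2$, and its contractions with $\mu_2$ and $\nu_2$ have rank $2$. So $e$ is generic, and $S(e)$ is generated by $a=x_{\al_2}(1)x_{-\al_3}(1)x_{-\al_5}(1)$, which interchanges the roots of the determinant. Both $\bL^F$-orbits occur as $c$ varies, and $|A_{\bU}(u)|=2$. Lemma \ref{AS} applies, with $\ph$ from Table \ref{Roots} and $K_0=k[211]$.

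The involution $a$ acts freely on $M^*\oplus(W\ot M\ot N)\oplus N^*$. Choose $y\in\bU^F$ with leading term $y_1$ such that $(1+a)y_1=e+e_{\al_7}+e_{\al_8}$. We may take $y=y'x_{\al_5+\al_6}(1)$, where $y'$ is a product of root elements whose roots involve $\al_1$ or $\al_4$. Put
$$u=\big(a\,x_{\al_8}(1)\big)\cdot\big(y\,a\,x_{\al_7}(1)\,y^{-1}\big),\qquad\delta=01121000 .$$
Then $u$ has leading term $e$. The root subgroup of $\delta$ commutes with $a$ and $x_{\al_8}(1)$, so $x_\delta(\eta)u$ is a product of two involutions for all $\eta\in\F_q$.

Write $u=u_1u_2$, where $u_1$ is a product of root elements over the support of $e$, and $u_2\in\bU^{(2)}$. The projection of $u$ to the Levi subgroup with simple roots $\al_5,\dots,\al_8$ is $x_{\al_8}(1)x_{\al_6}(1)x_{\al_7}(1)x_{\al_5+\al_6+\al_7}(1)$. So $\al_5+\al_6+\al_7$ has coefficient $1$ in $u_2$. This is the only root whose sum with $\al_4$ is a root of $\ph$. The only root of $e$ obtuse to $\al_4$ is $\delta-\al_4$, and no root of $\ph$ is the sum of $\delta$ and a root of $e$. Hence
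$$x_{\al_4}(\eta)\,u\,x_{\al_4}(\eta)^{-1}\equiv x\,x_\delta(\eta)\,u \pmod{\bU^{(4)}},\qquad x\in(\bU^{(3)})^F,\quad\ph(x)=\eta .$$
By Lemma \ref{AS}(ii), the elements $x_\delta(\eta)u$ meet both $\bU^F$-classes.

\subsection{The remaining parabolic subgroups of $E_8$}

Two root vectors $[aij]$ are obtuse exactly when they differ in all three indices. The vector $\mu_i$ is obtuse to those with second index $i$, and $\nu_j\ot r$ is obtuse to those with third index $j$. If $\al_7$ and $\al_8$ both have degree $1$, then $e_{\al_8}$ is obtuse only to the summand containing $e_{\al_7}$. All structure constants are $1$, so brackets are given by the evident contractions and exterior products. We write $\langle\,,\rangle$ for the alternating form on a space of dimension $2$. When $A(u)$ is $S_3$ or $S_5$ it has no non-trivial normal $2$-subgroup, so $A_{\bU}(u)=1$.

\case{The class $E_8(a_4)$.} Here all four spaces have dimension $2$, and $\g_1=M^*\oplus(W\ot M\ot N)\oplus(N^*\ot N')\oplus N'^*$. The element $\sum_{i=1}^2(\mu_i+[iii]+\nu_i\ot r_i+r_i^*)$ is generic. It is fixed by the involution which interchanges the indices, and this involution acts freely on $\g_1$. So $A(u)=S(e)=\Z_2$ for every generic $e$, and Lemma \ref{Free} applies to its generator.

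\case{The class $E_8(b_6)$.} Here $\dim M=3$, $\dim N=4$ and $\g_1=(W\ot M\ot N)\oplus N^*$. By Kronecker's normal form for pencils, a generic $e\in\g_1^F$ is $\bL^F$-conjugate to an element with the decomposition
$$\big([111]+[212]+[122]+c_3\nu_3+c_4\nu_4\big)+\big([223]+[133]+[234]+c_1\nu_1+c_2\nu_2\big).$$

\case{The classes $E_8(a_6)$ and $E_8(b_5)$.} Here $\dim M=\dim N=3$. A generic pencil can be written as $\sum_{i=1}^3w_i'\ot m_i'\ot n_i'$, with $w_1'+w_2'+w_3'=0$. The element $e$ is generic when its other components are as follows. For $E_8(a_6)$, the component $N\to N'$ has kernel spanned by $\sum n_i'$, after rescaling. For $E_8(b_5)$, the component in $N^*$ takes the value $1$ on each $n_i'$, after rescaling, and that at $\al_8$ is non-zero. So $S(e)=S_3$, and the $\bL^F$-orbit of $e$ is determined by the splitting type of the determinant of the pencil. Put
$$T'=[131]+[232]+c_1[112]+c_3[211],\qquad T''=[113]+[223]+c_0[122]+c_2[212].$$
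Each is supported on a commuting set, and $T'+T''$ has determinant $f=c_0w_1^3+c_1w_1^2w_2+c_2w_1w_2^2+c_3w_2^3$.

For $E_8(a_6)$, if the determinant is reducible then $S(e)^F$ contains a transposition. It acts freely on $W$ and $N'$, hence on $\g_1$, and Lemma \ref{Free} applies. If $f$ is irreducible, use the decomposition $(T'+\nu_3\ot r_1)+(T''+\nu_1\ot r_2)$. This element is generic: $F$ permutes the lines $kn_i'$ cyclically, so the rational vector $n_2$ has three non-zero coordinates.

For $E_8(b_5)$, use $e=(T'+\nu_3)+(T''+e_{\al_8})$, with $f$ separable and $c_1=1$. Each splitting type occurs: take $w_1w_2(w_1+w_2)$, $w_2(w_1^2+w_1w_2+cw_2^2)$, or the minimal polynomial of an element of $\F_{q^3}\setminus\F_q$ of trace $1$. The element $e$ is generic. For if $\nu_3(n_i')=0$, then the contraction of the pencil with $\nu_3$ is killed by a covector on $M$ whose contraction with the pencil has rank $1$. But the former contraction is $w_1\ot m_1+w_2\ot m_2$, and the contraction with $\mu_3$ has rank $2$. We have
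$$\g_2=(\Lambda^2M\ot\Lambda^2N)\oplus(W\ot M)\oplus N^*,\qquad\g_3=W\oplus(\Lambda^2M\ot N)\oplus(W\ot M).$$
With $m_0=m_2+m_3$, define $\ph$ on $\g_3$ by $\ph(W)=0$ and
$$\ph\big((m\wedge m')\ot n\big)=\det(m,m',m_0)\,\nu_3(n),\qquad\ph(w\ot m)=\sum_{a=1}^2\langle w,w_a\rangle\det(m,m_a,m_0).$$
Then $\ph$ kills $[e,\Lambda^2M\ot\Lambda^2N]$ because $\nu_3\wedge\nu_3=0$. It kills $[e,W\ot M]$ by the second formula. It kills $[e,N^*]$ because it vanishes on the three columns of the pencil, which are
$$w_1\ot m_3+c_3w_2\ot m_1,\qquad w_1\ot(m_1+c_0m_2)+w_2\ot(c_2m_1+m_3),\qquad w_1\ot m_1+w_2\ot m_2 .$$
Now $\dim K=22-18=4$. The three vectors $w_l'\ot(m_i'+m_j')\ot(n_i'+n_j')$, with $\{i,j,l\}=\{1,2,3\}$, are independent conjugates of root vectors, and they lie in $K$. They span the hyperplane $K_0$ of $K$ on which the coefficient of $e_{\al_8}$ vanishes. The root vector $(m_1\wedge m_3)\ot n_3$ commutes with every root vector in $T'+\nu_3$, and $\ph$ takes the value $1$ on it. As $|A(u)|=12$, Lemma \ref{Direction} applies.

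\case{The classes $E_8(b_4)$ and $E_8(a_5)$.} Here $\dim M=2$ and $\dim N=3$. The space $N'$ has dimension $1$ and $2$, respectively. Consider
\begin{equation}\label{Sym}
\mu_2+[111]+[212]+[122]+[223]+\nu_1\ot r_1+\nu_2\ot r_2+\nu_3\ot r_3,\qquad r_j\in N'.
\end{equation}
Identify $W^*$ and $M^*$ with a space with basis $X,Y$, and $N$ with its symmetric square, by $(n_1,n_2,n_3)=(X^2,XY,Y^2)$. The pencil is then the multiplication map, whose stabilizer acts through $\mathrm{PGL}_2$, and $\mu_2=Y$. Apart from summands containing $\al_8$ in the case $E_8(b_4)$, we have
$$\g_2=(W\ot N)\oplus\Lambda^2N\oplus(W\ot M\ot N'),\qquad\g_3=(M^*\ot\Lambda^2N)\oplus(N\ot N')\oplus(W\ot N').$$
Note that $[w\ot m\ot n,\,w'\ot n']=\langle w,w'\rangle\,\langle m,\cdot\rangle\ot(n\wedge n')$. Define $\ph:\g_3\to N'$ by
\begin{gather*}
n_1\ot r\mapsto r,\qquad w_2\ot r\mapsto r,\qquad\mu_1\ot(n_1\wedge n_2)\mapsto r_1,\\
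\mu_2\ot(n_1\wedge n_2)\mapsto r_2,\qquad\mu_1\ot(n_1\wedge n_3)\mapsto r_2,\qquad\mu_2\ot(n_1\wedge n_3)\mapsto r_3,
\end{gather*}
and let it vanish on the other root vectors. The only root vectors of $\g_2$ whose bracket with \eqref{Sym} involves the vectors displayed are $w_1\ot n_1$, $w_2\ot n_j$, $n_1\wedge n_2$, $n_1\wedge n_3$ and $w_2\ot m_2\ot r$. Each of these brackets involves two of them, with equal values of $\ph$. So $\ph([e,\g_2])=0$ in both cases below.

For $E_8(b_4)$ take $(r_1,r_2,r_3)=(0,1,1)$, and
$$e=\big(\mu_2+[111]+\nu_2+\nu_3\big)+\big([212]+[122]+[223]+e_{\al_8}\big).$$
No non-trivial substitution $X\mapsto bX+b'Y$, $Y\mapsto Y$ preserves the line of $\nu_2+\nu_3$, so $e$ is generic. We have $\dim K=18-16=2$, and we take $K_0$ to be spanned by $(w_1+w_2)\ot m_1\ot(n_2+n_3)$. With respect to the basis $n_1,\ n_2+n_3,\ n_3$ of $N$, the root vector $\mu_1\ot(n_1\wedge(n_2+n_3))$ can be added to the first commuting set, and $\ph$ takes the value $1$ on it. Lemma \ref{Direction} applies, and shows that $S(e)=1$.

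For $E_8(a_5)$ let $r_2,r_3$ be a basis of $N'$, put $r_1=r_2+cr_3$, and take
$$e=\big(\mu_2+[111]+\nu_2\ot r_2+\nu_3\ot r_3\big)+\big([212]+[122]+[223]+\nu_1\ot r_1\big).$$
The map $N\to N'$ has kernel spanned by $X^2+XY+cY^2$. So $e$ is generic, $S(e)$ is generated by the involution $a:X\mapsto X+Y$, and both $\bL^F$-orbits occur. The element $a$ acts freely on $M$ and $N'$, hence on $\g_1$. Let $u=\sigma\sigma'$.

The one-parameter subgroup $x_{[113]}(\tau)x_{\nu_1\ot r_3}(\tau)$ commutes with $\sigma'$. It also commutes with $\sigma$, because the two commutators which arise both lie in the root subgroup of $w_1\ot m_1\ot r_3$, and cancel. Let $K_0$ be the line of its leading terms. As $\dim K=20-17=3$, Lemma \ref{AS} applies with $V=N'$. It shows that $K_0$ is the set of all leading terms of $C(u)^\circ$, so the kernel of $A_{\bU}(u)\to\Gamma$ is normal in the dihedral group $A(u)$. This kernel does not contain the image of $u$, which therefore generates the centre. So the kernel is trivial, $\Gamma\cong A_{\bU}(u)$ has order $4$, and $a$ acts non-trivially on $\Gamma$.

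Let $\mathcal X$ be the set of $\bU^F$-classes with leading term $e$. It is a torsor under $H\cong\Gamma/(F-1)\Gamma$. The element $a$ acts compatibly on $\mathcal X$, on $H$, and on $V=N'$, where the action is the natural one. Inversion acts on $\mathcal X$ as a translation which fixes the class of $u$, so it acts trivially. We now have two families of strongly real classes.
\begin{enumerate}
\item[(a)] The root vector $n_1\ot r_1$ can be added to the second commuting set. This gives the classes $[u]+\eta r_1$, for $\eta\in\F_q$. Since $(1+a)N'=kr_3$, they meet every $(1+a)H$-orbit in $\mathcal X$.
\item[(b)] By Lemma \ref{Free}, some $u_0=yay^{-1}a$ has leading term $e$. Replacing $y$ by $xy$, with $x\in(\bU^{(3)})^F$, gives all the classes in $[u_0]+(1+a)H$.
\end{enumerate}
As $a$ inverts $u_0$, it fixes $[u_0]$. If $h\in H\setminus(1+a)H$, then $(1+a)h$ generates $(1+a)H$, so $[u_0]+h+(1+a)H$ is a single $\langle a\rangle$-orbit. This orbit contains a class from (a). Thus every class in $\mathcal X$ is strongly real.

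\case{The class $E_8(a_7)$.} Here $\g_1$ is the space of alternating $5\times5$ matrices of linear forms in $t_0,\dots,t_3$. The root vectors $t_l$ in position $ij$ and $t_{l'}$ in position $i'j'$ are obtuse exactly when $l\neq l'$ and $\{i,j\}\cap\{i',j'\}=\emptyset$. We use a normal form of the kind familiar from the theory of quintic rings \cite{Bh}. For linear forms $b,c$, let $e'$ have entries $t_0,t_1,t_1,b$ in positions $13,14,23,34$. Let $e''$ have entries $t_2,t_2,t_3,c$ in positions $15,24,25,45$. Then $e=e'+e''$ is a decomposition.

Three of the $4\times4$ Pfaffians of $e$ define the twisted cubic $t_l=X^{3-l}Y^l$. The other two restrict on it to $Xf$ and $Yf$, where $f=X^2c+Y^2b$ is an arbitrary binary quintic. If $f$ is separable, the Pfaffians are independent and define five points in general position. An element of $S(e)$ which fixes these points may be represented in $\mathrm{GL}_5$. It fixes the five Pfaffians, so it is scalar and acts trivially on $\g_1$. Hence $e$ is generic, $S(e)=S_5$ acts faithfully on the five points, and the $\bL^F$-orbits correspond to the cycle types of $F$.

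The cycle types $(5)$, $(3,2)$ and $(3,1,1)$ are realized by quintics over every $\F_q$. For each other type, $S(e)^F$ contains a double transposition. It acts freely on the $4$-dimensional space of linear forms, hence on $\g_1$, and Lemma \ref{Free} applies.

\case{The classes $E_7(a_2)$, $E_7(a_3)$, $E_7(a_4)$ and $E_7(a_5)$.} Their parabolic subgroups come from those of $E_8(a_2)$, $E_8(a_3)$, $E_8(b_4)$ and $E_8(b_5)$ by deleting $\al_8$. If $u$ has generic leading term in $E_7$, then $ux_{\al_8}(1)$ has generic leading term in $E_8$. The latter element is inverted by a rational involution, which lies in $\bP$ by Lemma \ref{Rich}(ii). Its projection to the adjoint group of type $E_7$ inverts $u$.

\subsection{The remaining parabolic subgroups of $F_4$}

\case{The class $F_4(a_3)$.} The roots of degree $1$ fall into two commuting sets, according to the coefficient of $\al_1$. So every $e$ has a decomposition, and $A_{\bU}(u)=1$ since $A(u)=S_3$.

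\case{The class $F_4(a_2)$.} An element of $\g_1$ consists of a pencil of symmetric matrices, with coordinates
$$w_1\begin{pmatrix}0100&0110\\0110&0120\end{pmatrix}+w_2\begin{pmatrix}1100&1110\\1110&1120\end{pmatrix},$$
and a covector, in which $e_{0011}$ and $e_{0001}$ pair with the first and second rows. It is generic when the determinant has distinct roots and the contraction with the covector has rank $2$. In that case $S(e)$ has order $2$ and interchanges the two roots. By Lemma \ref{Rich}(ii), this attaches a set $\Delta(x)$ of two points to each $x$ in the class, and $C(x)\cup I(x)$ acts on it. The special isogeny $\rho$ commutes with $F$ and preserves the class. Put $\Delta'(x)=\Delta(\rho(x))$.

For $c,c'\in\F_q$, consider the involutions
$$\sigma(c')=x_{0001}(1)x_{0100}(1)x_{0121}(c'),\qquad\sigma'(c)=x_{1120}(1)x_{0110}(1)x_{1100}(c),$$
and let $u(c,c')=\sigma(c')\sigma'(c)$. Its leading term is generic, with determinant $w_1^2+w_1w_2+cw_2^2$. The composite of $\rho$ with the Weyl group element $s_3s_2$ sends $\sigma(c')$ to $\sigma'(c'^2)$ and $\sigma'(c)$ to $\sigma(c)$. So $F$ acts on $\Delta$ and $\Delta'$ according to the absolute traces of $c$ and $c'$, and all four possibilities occur. It follows that the dihedral group $A(x)$ maps onto $\mathrm{Sym}(\Delta)\times\mathrm{Sym}(\Delta')$, with kernel its centre. Also $\sigma(0)$ acts trivially on both sets for $u(0,0)$.

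Now let $\tau=x_{\al_1}(1)x_{\al_3}(1)$ and $\tau'=x_{\al_2}(1)x_{\al_4}(1)$. Then $v=\tau\tau'$ is regular, and $u=v^2$ lies in $\bU$. Its leading term $(1+\tau)(e_{\al_2}+e_{\al_4})$ is generic, with determinant $w_1(w_1+w_2)$. Since $\rho$ interchanges $\tau$ and $\tau'$, we see that $F$ is trivial on both $\Delta(u)$ and $\Delta'(u)$, that $\tau$ moves only $\Delta(u)$, and that $\tau'$ moves only $\Delta'(u)$. So $u$ is conjugate to a twist of $u(0,0)$ by a central element of the component group. Such a twist does not change the action of $F$ on $A^*$. Hence $A^*(u)\setminus A(u)$ has an $F$-fixed element $\bar\sigma$ which is trivial on both sets. The $F$-fixed elements $\bar\sigma\tau$ and $\bar\sigma\tau'$ generate $A(u)$, so $F$ acts trivially on $A(u)$.

There are thus five rational classes. The three which correspond to non-central classes of $A(u)$ are determined by the action of $F$ on $\Delta$ and $\Delta'$, so they contain elements $u(c,c')$. The isogeny $\rho$ interchanges the cosets of the centre which contain $\bar\sigma\tau$ and $\bar\sigma\tau'$, so these consist of involutions. Therefore $v$ has order $4$ in $A(u)$, and $v^2$ generates the centre. The last two classes are then the squares of the class of $v$ and of its twist by $v^2$. Both of these regular classes are real, as $v^4\in C(v)^\circ$, and so they are strongly real by Lemma \ref{Reg}.

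\subsection{The four additional classes}

For these classes $A(u)=1$, so it is enough to find one strongly real element of $\bG^F$ in each. By \cite[Theorem 1.1]{KST} and the remarks following it, $(\tilde A_2A_1)_2$ and $(D_5A_2)_2$ are represented by a product of the $x_\al(1)$ over the roots listed in Table \ref{Roots}. The graph which joins non-commuting factors is a forest, and the table gives a bipartition of it. As for Coxeter elements, all orderings of the factors are conjugate. So $\sigma\sigma'$ is a representative.

By the same theorem, $(C_3(a_1))_2$ and $(D_7(a_1))_2$ meet a proper subsystem subgroup $\bM$, which we may take to be maximal and split. Since $C(u)$ is connected and unipotent, $\bM$ is semisimple of maximal rank with trivial centre, and $u$ is distinguished in it. So $\bM$ has type $B_4$, $C_4$, $D_8$ or $E_7A_1$. By Proposition \ref{Cl} and the results above for $E_7$, the $\bM$-class of $u$ contains a strongly real element of $\bM^F$. This completes the proof of Proposition \ref{EvenProp}. \qed

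\section{The main theorem}\label{MainSec}

Lemma \ref{Reg}, the results on $G_2$, and Propositions \ref{Cl}, \ref{E6}, \ref{OddProp} and \ref{EvenProp} give the following.

\begin{proposition}\label{All}
Let $\bG$ be simple and adjoint, and let $u\in\bG^F$ be distinguished. Then $I(u)\neq\emptyset$, and if $I(u)^F\neq\emptyset$ it contains an admissible involution. We have $I(u)^F\neq\emptyset$ if $\bG$ is classical, or if $\bG$ has type $E_6$ or $E_7$ and $u$ is not regular.
\end{proposition}

To pass to groups with a centre we need control of the coset of the involution. Let $\bG^+$ be the image of $\bG_{\msc}^F$ in $\bG^F$.

\begin{proposition}\label{Coset}
Let $\bG$ be adjoint, let $u\in\bG^F$ be unipotent, and let $h\in I(u)^F$. Then $h\bG^+$ contains an admissible involution which inverts $u$.
\end{proposition}
\begin{proof}
Replacing $F$ by a power, as usual, we may assume that $\bG$ is simple. Write $C=C(u)$ and $A=A(u)$. Let $\bS$ be an $F$-stable maximal torus of $C^\circ$, and let $\bL=C_{\bG}(\bS)$. This is an $F$-stable Levi subgroup with centre $\bS$, and $u$ is distinguished in $\bL_{\ad}$.

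We first claim that $u$ is $\bD$-real in each $F$-simple factor of $\bL_{\ad}$. This is clear if $\bL=\bG$. Otherwise it follows from Proposition \ref{All}, unless $u$ is regular in a factor of type $E_6$ or $E_7$. In that case $A$ is generated by $u$, by (U3). As $I(u)\cap\bD_{\bL}$ is non-empty, so is $hC^\circ\cap\bD_{\bL}$. This is an $F$-stable coset of the connected group $C_{C^\circ}(\bS)$, so it has an $F$-fixed point, and the claim follows.

By Proposition \ref{All}, $u$ is inverted by a rational admissible involution of $\bL_{\ad}$. Since $\bS$ is connected, it lifts to some $\sigma\in\bD_{\bL}^F$. By Lemma \ref{Adm}, all elements of $\sigma\bS^F$ are admissible involutions which invert $u$. Let $\pi:\bG^F\to\bG^F/\bG^+$ be the projection. As $h\in\sigma C^F$, we are done if
\begin{equation}\label{Pi}
\pi(C^F)=\pi(\bS^F).
\end{equation}
The group $(C^\circ)^F$ is generated by $\bS^F$ and $p$-elements, so $\pi((C^\circ)^F)=\pi(\bS^F)$. Let $\tilde A$ be the component group of the centralizer of $u$ in $\bG_{\msc}$. Then \eqref{Pi} holds if $|A|$ is prime to $|\bG^F/\bG^+|$, or if $\tilde A^F\to A^F$ is onto.

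We have $\bG^+=\bG^F$ for $G_2$, $F_4$, $E_8$ and ${}^3D_4$, for $E_6$ when $p=3$, and for $B_n$, $C_n$, $D_n$ and $E_7$ when $p=2$. In type $A$ the group $A$ is trivial. In type $E_6$, by (U4), only the class $D_4(a_1)$ remains. The Levi subgroup of type $D_4$ in $\bG_{\msc}$ has connected centre, so there $\tilde A=A$. From now on $p$ is odd. In type $C_n$, $F$ acts trivially on $\tilde A$.

In type $E_7$ we may assume, by (U4), that $\tilde A=Z(\bG_{\msc})\times A$. Let $c$ be a $2$-element of the centralizer of $u$ in $\bG_{\msc}$. After conjugating the pair $(u,c)$, we may assume that $c$ lies in a split torus, so $F(c)=c^q$. We may also assume that $u$ is still $F$-fixed, since the unipotent classes of the split connected group $C_{\bG_{\msc}}(c)$ are $F$-stable. As $\tilde A$ has no element of order $4$, $F$ fixes the image of $c$. The action of $F$ on the abelianization of $\tilde A$ is the same for all rational points of the class, so $F$ is trivial on its Sylow $2$-subgroup. Thus $F$ preserves the kernel of any character $\tilde A\to\{\pm1\}$ which is non-trivial on $Z(\bG_{\msc})$. This kernel maps isomorphically onto $A$, and \eqref{Pi} holds.

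Finally, let $\bG$ be orthogonal, with natural module $V$. If some odd Jordan block size is repeated, then the kernel of $\mathrm{Spin}(V)\to\mathrm{SO}(V)$ lies in the connected centralizer of $u$. So $\tilde A$ is the component group for $\mathrm{SO}(V)$, on which $F$ is trivial. Otherwise the fixed space of $\bS$ on $V$ is the sum $V_1\perp\dots\perp V_m$ of the odd blocks. Then $C^F=(C^\circ)^F\Sigma$, where $\Sigma$ is the image of the group of even sign changes on the $V_j$. By the spinor norm, $|\pi(\Sigma)|\leq2$. We may choose $\sigma$ to induce any of the involutions $\sigma_\ep$ of \eqref{Signs} on this space. For fixed $\ep$, the products $\ep\ep'$ generate $\Sigma$. So the admissible involutions in the sets $\sigma\,\ep\ep'\,\bS^F$ meet every $\bG^+$-coset in $\sigma C^F\bG^+$.
\end{proof}

\begin{theorem}\label{Main}
Let $\bG$ be a connected reductive group over $\overline{\F}_p$, with a Chevalley extension $\bG\cup\bD$ and a Frobenius map $F$. Let $g\in\bG^F$, and assume that the semisimple part of $g$ has connected centralizer. This holds for all $g$ if the derived subgroup of $\bG$ is simply connected. If $g$ is inverted by an element of $\bD^F$, then $g$ is inverted by an involution in $\bD^F$.
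\end{theorem}
\begin{proof}
Write $g=su$, and let $\bM=C(s)^\circ$. Since $C(s)$ is connected, $I(s)=\bD_{\bM}$. So $u$ is inverted by some $h\in\bD_{\bM}^F$. By Proposition \ref{Coset}, there is $m$ in the image of $\bM_{\msc}^F$ such that $hm$ induces an admissible involution of $\bM_{\ad}$ which inverts the image of $u$. By Lemma \ref{Adm}, $hm$ is an involution. It inverts $s$ because it lies in $\bD_{\bM}$. It inverts $u$ because $\bM\to\bM_{\ad}$ is injective on unipotent elements.
\end{proof}

\begin{corollary}\label{Inner}
Let $\bG$ be simple and simply connected, with $-1$ in its Weyl group, and let $z=\prod_{\al>0}\al^\vee(-1)$. Every real element of $\bG^F$ is inverted by some $h\in\bG^F$ with $h^2=z$. In particular, every real element is strongly real in the following groups:
\begin{itemize}
\item $F_4(q)$ and $E_8(q)$, for all $q$;
\item $E_7(q)$, for even $q$;
\item $\mathrm{Spin}_n(q)$ for $n\equiv\pm1\pmod 8$ and $\mathrm{Spin}_n^{\pm}(q)$ for $n\equiv0\pmod8$, for all $q$.
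\end{itemize}
\end{corollary}
\begin{proof}
The lifts of $-1$ to the normalizer of a maximal torus have square $z$. So we obtain a Chevalley extension by adjoining a central element $\zeta$ with $\zeta^2=z$ and $F(\zeta)=\zeta$. Then $\bD^F=\bG^F\zeta$, and $h\zeta$ is an involution exactly when $h^2=z$. In the listed groups $z=1$.
\end{proof}

Combining this with \cite[Theorems 4.1, 6.1 and 6.2]{TV}, and with the equality of the numbers of real classes and real-valued characters, we obtain the following.

\begin{corollary}\label{Count}
In $F_4(q)$ and $E_8(q)$, and in $E_7(q)$ for even $q$, the number of strongly real classes equals the number of irreducible characters with Frobenius--Schur indicator $1$. The number of classes whose elements are not products of two involutions is $4$ for $F_4(q)$, and $2q+4$ for $E_7(q)$ with $q$ even. For $E_8(q)$ it is $2q^2+6q+20$, $2q^2+6q+22$ or $2q^2+6q+24$, according as $p=2$, $p=3$ or $p\geq5$.
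\end{corollary}

\begin{corollary}\label{Geom}
Every element of a connected reductive group over $\overline{\F}_p$ is a product of two involutions in $\bD$.
\end{corollary}
\begin{proof}
Let $g=su$ and $\bM=C(s)^\circ$. Applying Proposition \ref{All} to a Levi subgroup of $\bM$ in which $u$ is distinguished, we see that some $h\in\bD_{\bM}$ inverts $u$. Replace $F$ by a power which fixes $g$ and $h$. The proof of Theorem \ref{Main} then gives an involution $\sigma\in I(g)$, and $g=\sigma\cdot\sigma g$.
\end{proof}

\section{Remarks on remaining cases}\label{Remarks}

When $C(s)$ is disconnected, the proof of Theorem \ref{Main} applies only to inverting elements in $\bD_{\bM}$. For this reason we have not settled $E_7(q)_{\ad}$ or the simple group $E_7(q)$ when $q$ is odd. In the former, the theorem covers the elements whose semisimple part has connected centralizer. In the latter, Corollary \ref{Inner} covers the images of the real elements of $E_7(q)_{\msc}$. The other elements would require a version of Proposition \ref{Coset} for certain diagram automorphisms of $\bM$.

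In types $A_n$ with $n\geq2$, $D_{2n+1}$ and $E_6$, the Chevalley involution is outer, and Theorem \ref{Main} does not concern ordinary reality. The analogous statement for inner automorphisms is false. For example, a regular unipotent element of $\mathrm{GU}_3(q)$ with $q$ even is real, and it is not strongly real because all involutions in a Sylow $2$-subgroup are central in it. It also matters that $F$ is a Frobenius map, since the Ree groups ${}^2F_4(q^2)$ have real classes which are not strongly real \cite[Section 4]{TV}.

Our proof in characteristic $2$ treats the classes one at a time, and it does not use the indicators computed in \cite{TV}. We do not know a direct explanation for the equality in Corollary \ref{Count}.

\appendix
\section{Tables}
\renewcommand{\thetable}{A.\arabic{table}}

Table \ref{Classes} gives the degrees of $\al_1,\al_2,\dots$ for each distinguished parabolic subgroup, and the group $A(u)$ of its Richardson class in the adjoint group when $p=2$. Here $\mathrm{Dih}_8$ is dihedral of order $8$.

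\begin{table}[h!]\centering\caption{Distinguished parabolic subgroups}\label{Classes}
\begin{tabular}{|l|l|l||l|l|l|}\hline
Class & Degrees & $A(u)$ & Class & Degrees & $A(u)$\\\hline
$F_4$ & 1111 & $\Z_4$ & $E_8$ & 11111111 & $\Z_4$\\
$F_4(a_1)$ & 1101 & $\Z_2$ & $E_8(a_1)$ & 11101111 & $\Z_4$\\
$F_4(a_2)$ & 0101 & $\mathrm{Dih}_8$ & $E_8(a_2)$ & 11101011 & $\Z_2$\\
$F_4(a_3)$ & 0100 & $S_3$ & $E_8(a_3)$ & 10010111 & $\Z_2\times\Z_2$\\
$E_6$ & 111111 & $\Z_2$ & $E_8(a_4)$ & 10010101 & $\Z_2$\\
$E_6(a_1)$ & 111011 & $1$ & $E_8(b_4)$ & 10010011 & $\Z_2$\\
$E_6(a_3)$ & 100101 & $\Z_2$ & $E_8(a_5)$ & 10010010 & $\mathrm{Dih}_8$\\
$E_7$ & 1111111 & $\Z_4$ & $E_8(b_5)$ & 00010011 & $S_3\times\Z_2$\\
$E_7(a_1)$ & 1110111 & $\Z_2$ & $E_8(a_6)$ & 00010010 & $S_3$\\
$E_7(a_2)$ & 1110101 & $\Z_2$ & $E_8(b_6)$ & 00010001 & $S_3$\\
$E_7(a_3)$ & 1001011 & $\Z_2$ & $E_8(a_7)$ & 00001000 & $S_5$\\
$E_7(a_4)$ & 1001001 & $1$ &&&\\
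$E_7(a_5)$ & 0001001 & $S_3$ &&&\\\hline
\end{tabular}
\end{table}

Table \ref{Roots} lists the two commuting sets, the roots of $\ph$, and the root $\beta$ used in Section \ref{Even}. The pair after the name of a class is $(\dim\g_1,\dim\g_2)$. The last two rows are the representatives of \cite{KST}.

\begin{table}[h!]\centering\small\caption{Commuting sets and linear forms for $p=2$}\label{Roots}
\begin{tabular}{|l|l|l|l|l|}\hline
Class & Set for $e'$ & Set for $e''$ & Roots of $\ph$ & $\beta$\\\hline
$F_4(a_1)$, $(6,5)$ & 1000, 0001 & 0100, 0120 & 0122 & 0122\\\hline
$E_7(a_1)$, $(9,8)$ & $\al_1,\al_2,\al_5,\al_7$ & $\al_2+\al_4$, & 0112100, 0101110, & 0001111\\
 & & $\al_3+\al_4,\ \al_6$ & 0011110, 0001111 & \\\hline
$E_8(a_1)$, $(10,9)$ & $\al_1,\al_2,\al_5,\al_7$ & $\al_2+\al_4$, & as for $E_7(a_1)$ & \\
 & & $\al_3+\al_4,\ \al_6,\ \al_8$ & & \\\hline
$E_8(a_2)$, $(12,11)$ & $\al_1,\ \al_2+\al_4$, & $\al_2,\al_3,\al_5,\al_7$ & 11110000, 10111000, & 01121000\\
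 & $\al_4+\al_5+\al_6,\ \al_8$ & & 10111100, 01121000, & \\
 & & & 01121100 & \\\hline
$E_8(a_3)$, $(14,12)$ & & & 01122100, 00011110, & \\
 & & & 01111110, 00001111 & \\\hline
$(\tilde A_2A_1)_2$ & 0111, 0122 & 1121, 1220 & & \\\hline
$(D_5A_2)_2$ & 00000111, 10111100, & 00000011, 11111000, & & \\
 & 01111100, 00111110 & 01121000, 01011110 & & \\\hline
\end{tabular}
\end{table}

\clearpage
\end{document}
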